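\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{{\mathbb R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[An elementary proof of an optimal Liouville theorem]
{An elementary proof of the optimal Liouville theorem
for the heat equation with a nonlinear boundary condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Quittner proved that the heat equation in a halfspace with the boundary
condition $\partial u/\partial\nu=u^q$ has no positive bounded entire solution
if $q>1$ is subcritical. We give a short proof by integration by parts.
It needs no compactness, doubling, covering or iteration argument, and it does
not assume the elliptic Liouville theorem. The same computation applies to the
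equation $u_t-\Delta u=u^p$.
\end{abstract}

\maketitle

\section{Introduction and main results}

Blow-up rates and other universal estimates for a superlinear parabolic problem
can be derived by rescaling once a Liouville theorem is available, that is, once
one knows that no positive bounded solution lives for all $t\in\R$;
see \cite{PQS,QS19}. For the equation
\begin{equation}\label{model}
 u_t-\Delta u=u^p\qquad\hbox{in }\R^n\times\R,\qquad p>1,
\end{equation}
Quittner \cite{Q-DMJ} obtained such a theorem under the sharp condition
$(n-2)p<n+2$. In \cite{Q-bc} he did the same for
\begin{equation}\label{P}
\left.\begin{aligned}
 u_t-\Delta u &=0 &\qquad&\hbox{in }Q:=\R^n_+\times\R,\\
 u_\nu &=u^q &\qquad&\hbox{on }\Gamma:=\partial\R^n_+\times\R.
\end{aligned}\quad\right\}
\end{equation}
Here $n\ge1$, $\R^n_+=\{x=(x_1,x'):x_1>0,\ x'\in\R^{n-1}\}$ and $\nu=-e_1$.
The purpose of this note is to prove the latter result in an elementary way.

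Put $q_S:=n/(n-2)$ if $n\ge3$ and $q_S:=\infty$ if $n\le2$.
Problem \eqref{P} has positive steady states exactly when $q\ge q_S$,
see \cite{Hu,Har}, so the range of $q$ below cannot be enlarged.

\begin{theorem}[Quittner \cite{Q-bc}]\label{thm1}
If $1<q<q_S$, then \eqref{P} has no positive bounded classical solution.
\end{theorem}

Earlier results covered the Fujita range $q\le(n+1)/n$ \cite{GL,DFL} and the
range $(n-2)q<n-1$ \cite{Q}; see \cite{Q-bc} for further cases.
The proof in \cite{Q-bc} improves a bound on the energy in similarity variables
by a bootstrap. Each round uses doubling, compactness, coverings and the
elliptic Liouville theorem of Hu \cite{Hu}.
Guo, Ouyang and Xie \cite{GOX} recently found a simpler argument for
$(\partial_t-\Delta)^su=u^p$; the case $s=1/2$ corresponds to \eqref{P} with
$n\ge3$. They work with a local energy inequality in the original variables.
Compactness and the elliptic Liouville theorem give a lower bound for the
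dissipation, a covering argument turns it into an estimate of superlevel sets,
and an iteration finishes the proof.

We keep the local energy inequality and replace the other steps by one
application of the divergence theorem. With exponential weights and additive
constants suppressed, the proof is the chain
$$
 \int_\Gamma u^{2q}\ \le\ C\int_Q\bigl(u_t^2+|\nabla u|^2\bigr)
 \ \le\ C\int_\Gamma u^{q+1}.
$$
Since $2q>q+1$, these integrals are bounded by a universal constant, and in the
subcritical range this is incompatible with scaling.
The second inequality is the energy estimate. The first one holds at each fixed
time and uses only the boundary condition, once $u_t$ is written as $\Delta u$;
see Lemma~\ref{key}. The only results we quote are the maximum principle and
the H\"older estimates for the linear heat equation.

Lemma~\ref{key} combines Rellich's identity with a vector field of the kind
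introduced by Obata \cite{Ob} and Gidas and Spruck \cite{GS}.
For elliptic problems with nonlinear boundary conditions such fields were used
by Escobar \cite{Esc} and, with subcritical exponents, by Gu and Li \cite{GuLi}
in the ball and by Yu and Zhou \cite{YZ} in the halfspace.
Bidaut-V\'eron \cite{BV} applied the method to \eqref{model}, but reached only
$p<n(n+2)/(n-1)^2$. The obstacle is that exponents close to the critical one
call for a negative power of $u$ as a weight. For \eqref{P} this produces the
error term $\int u^{1-q}u_t^2$, which the energy estimate does not control
where $u$ is small. Our main observation is that one can use the weight
$(1+u)^{1-q}$ instead. It is bounded by one, and the loss of scale invariance
is harmless because an estimate at unit scale is all that is needed.

Two other ingredients are also known. The monotonicity of $u$ in $x_1$ was
observed in \cite{Q}; we reprove it. The passage from a universal energy bound
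to $u_t\equiv0$ and then to $u\equiv0$ appears in the work of Guo, Wang and Yuan
\cite{GWY} on the H\'enon version of \eqref{model}, where that bound comes from
Pohozaev identities, resolvent estimates at a fixed time and an iteration.

In Remark~\ref{remp} we show that our vector field also gives the optimal
Liouville theorem for \eqref{model}.

\section{Proof of Theorem~\ref{thm1}}

Let $1<q<q_S$, so that $(n-2)q<n$, and suppose that $u$ is a positive bounded
classical solution of \eqref{P}. The letters $C,c$ stand for positive constants
depending only on $n$ and $q$; in particular, they do not depend on $u$.
We write $\nabla'$, $\dv'$, $\Delta'$ for the operators in the variable $x'$.
If $n=1$, the terms containing them are absent and integration over
$\partial\R^n_+$ is evaluation at $0$. Our weights are
$$
 \rho(x):=\exp\bigl(-x_1-\sqrt{1+|x'|^2}\bigr),\qquad
 \varphi(x,t):=\frac{\rho(x)}{\cosh t}.
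$$
They satisfy $|\nabla\rho|\le2\rho$, $|\nabla'\rho|\le\rho$ and
$|\varphi_t|\le\varphi$.

Let $C^\ell$ denote the parabolic H\"older spaces with global norms, and fix
$0<\alpha<\min(1,q-1)$. If a bounded solution of the heat equation in $Q$ has
Neumann data in $L^\infty$, $C^\alpha$ or $C^{1+\alpha}$, then it belongs to
$C^\alpha$, $C^{1+\alpha}$ or $C^{2+\alpha}$, respectively
(see \cite[Chapter IV]{LSU} and \cite[Chapters IV--VI]{Lieb}).
Using these three facts in turn, we see that $\nabla u$, $D^2u$ and $u_t$ are
bounded and continuous in $\overline Q$. Moreover, $u$ is smooth in $Q$.
Thus every field to which we apply the divergence theorem is $C^1$ in the
interior, bounded and continuous up to the boundary, and has bounded divergence.
As the weights decay exponentially, all integrals below are finite and all
integrations by parts are legitimate.

\medskip
{\bf Step 1: The energy estimate.}
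The function $u_{x_1}$ solves the heat equation, is bounded by some $K$, and is
nonpositive on $\Gamma$. The maximum principle in $\R^n_+\times(\tau,\infty)$
gives
$$
 u_{x_1}(x,t)\le K\operatorname{erf}\Bigl(\frac{x_1}{2\sqrt{t-\tau}}\Bigr),
 \qquad t>\tau.
$$
Letting $\tau\to-\infty$ we get $u_{x_1}\le0$. Since
$\varphi(x,t)=e^{-x_1}\varphi(0,x',t)$, it follows that
\begin{equation}\label{L2}
 \int_Q u^2\varphi\le\int_\Gamma u^2\varphi.
\end{equation}
Testing \eqref{P} with $u\varphi$ and with $u_t\varphi$ yields
\begin{align*}
 \int_Q|\nabla u|^2\varphi
  &=\int_\Gamma u^{q+1}\varphi
   +\int_Q\Bigl(\frac12u^2\varphi_t-u\nabla u\cdot\nabla\varphi\Bigr),\\
 \int_Q u_t^2\varphi
  &=-\frac1{q+1}\int_\Gamma u^{q+1}\varphi_t
   +\int_Q\Bigl(\frac12|\nabla u|^2\varphi_t
   -u_t\nabla u\cdot\nabla\varphi\Bigr).
\end{align*}
Apply Young's inequality to the last term in each line, insert the first
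estimate into the second, and use \eqref{L2}. The result is
\begin{equation}\label{energy}
 E(u):=\int_Q\bigl(u_t^2+|\nabla u|^2\bigr)\varphi
 \le C\int_\Gamma\bigl(u^{q+1}+u^2\bigr)\varphi.
\end{equation}

\medskip
{\bf Step 2: Reduction to an inequality at a fixed time.}
The following lemma will be proved in Steps 3 and 4. The function $v$ in it is
not required to solve any equation in $\R^n_+$.

\begin{lemma}\label{key}
Let $1<q<q_S$. Assume that $v\in C^3(\R^n_+)\cap C^2(\overline{\R^n_+})$ is
nonnegative, that $v,\nabla v,D^2v$ are bounded, and that $v_\nu=v^q$ on
$\partial\R^n_+$. Then
\begin{equation}\label{keyineq}
 \int_{\partial\R^n_+}v^{2q}\rho
 \le C\int_{\R^n_+}\bigl((\Delta v)^2+|\nabla v|^2\bigr)\rho+C.
\end{equation}
\end{lemma}

Let us deduce Theorem~\ref{thm1}. Take $v=u(\cdot,t)$, divide \eqref{keyineq}
by $\cosh t$ and integrate in $t$. This gives
$\int_\Gamma u^{2q}\varphi\le C(1+E(u))$, so \eqref{energy} and H\"older's
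inequality imply
$$
 E(u)\le C\bigl(1+E(u)\bigr)^{(q+1)/(2q)}.
$$
The exponent is less than one and $E(u)$ is finite. Hence $E(u)\le C$.

The same bound holds for $R^{1/(q-1)}u(Rx,R^2t)$, which is a positive bounded
solution of \eqref{P} for each $R>0$. Put $B_R^+:=\{x\in\R^n_+:|x|<R\}$.
Since $\varphi\ge c$ on $B_1^+\times(-1,1)$, a change of variables shows that
\begin{equation}\label{decay}
 \int_{-R^2}^{R^2}\int_{B_R^+}\bigl(u_t^2+R^{-2}|\nabla u|^2\bigr)\,dx\,dt
 \le CR^{-\mu},\qquad \mu:=\frac{2q}{q-1}-n>0.
\end{equation}
Letting $R\to\infty$ we find $u_t\equiv0$. Now \eqref{decay} says
$\int_{B_R^+}|\nabla u|^2\,dx\le CR^{-\mu}$, so $u$ is constant.
This contradicts $u_\nu=u^q>0$.

\medskip
{\bf Step 3: The vector field and its divergence.}
We turn to the proof of Lemma~\ref{key}. For $\kappa=(q+1)/2$, the inequality
\begin{equation}\label{kappa}
 \Bigl(1-\frac1n\Bigr)(q-1+2\kappa)^2<4q\kappa
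\end{equation}
is equivalent to $(n-2)q<n$. We can therefore fix $\eps=\eps(n,q)>0$ such that
\eqref{kappa} holds with $\kappa:=\frac{q+1}2+2\eps$. Set
$$
 w:=1+v,\qquad P:=\frac{\nabla v\otimes\nabla v}{w},\qquad
 a:=|D^2v|,\qquad b:=\frac{|\nabla v|^2}{w}=\tr P=|P|,
$$
where $|\cdot|$ and ``$:$'' denote the Euclidean norm and scalar product of
matrices. Define
$$
 X:=w^{1-q}\bigl(D^2v\,\nabla v-\Delta v\,\nabla v-\kappa b\,\nabla v\bigr),
 \qquad A:=w^{(1-q)/2}(a+b).
$$
The product rule gives
\begin{align*}
 \dv\bigl(w^{1-q}(D^2v\,\nabla v-\Delta v\,\nabla v)\bigr)
  &=w^{1-q}\bigl[a^2-(\Delta v)^2-(q-1)(D^2v:P-b\Delta v)\bigr],\\
 \dv\bigl(w^{1-q}b\,\nabla v\bigr)
  &=w^{1-q}\bigl[2D^2v:P+b\Delta v-qb^2\bigr],
\end{align*}
so that
\begin{equation}\label{divX}
 w^{q-1}\dv X=a^2-(q-1+2\kappa)\,D^2v:P+q\kappa b^2
   +(q-1-\kappa)b\Delta v-(\Delta v)^2.
\end{equation}
The matrix $P-\frac bnI$ has norm $\sqrt{1-1/n}\;b$, hence
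$$
 D^2v:P\le\sqrt{1-1/n}\;ab+\tfrac1n\,b\Delta v.
$$
By \eqref{kappa}, the quadratic form
$a^2-(q-1+2\kappa)\sqrt{1-1/n}\;ab+q\kappa b^2$ is positive definite.
The right-hand side of \eqref{divX} is thus at least
$c(a+b)^2-Cb|\Delta v|-(\Delta v)^2$. Using Young's inequality and
$w^{1-q}\le1$, we arrive at
\begin{equation}\label{intX}
 \dv X\ge cA^2-C(\Delta v)^2,\qquad |X|\le CA|\nabla v|.
\end{equation}

\medskip
{\bf Step 4: The boundary flux.}
On $\partial\R^n_+$ we have $v_{x_1}=-v^q$ and
$\nabla'v_{x_1}=-qv^{q-1}\nabla'v$. The terms with $v_{x_1x_1}$ cancel in
$X\cdot\nu$, and we are left with
$$
 X\cdot\nu=w^{1-q}\bigl(qv^{q-1}|\nabla'v|^2-v^q\Delta'v\bigr)
   -\kappa w^{-q}v^q\bigl(|\nabla'v|^2+v^{2q}\bigr).
$$
With $Z:=w^{1-q}v^q\nabla'v$, this can be written as
\begin{equation}\label{fluxX}
 X\cdot\nu=g(v)|\nabla'v|^2-f(v)v^{2q}-\dv'Z,
\end{equation}
where
$$
 f(s):=\kappa\Bigl(\frac s{1+s}\Bigr)^q,\qquad
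 g(s):=2q\Bigl(\frac s{1+s}\Bigr)^{q-1}
       -(q-1+\kappa)\Bigl(\frac s{1+s}\Bigr)^q.
$$
Both functions are continuous on $[0,\infty)$, and as $s\to\infty$,
$$
 f(s)\to\tfrac{q+1}2+2\eps,\qquad g(s)\to\tfrac{q+1}2-2\eps.
$$
Hence we can choose $h\in C^1([0,\infty))$, depending only on $n$ and $q$, such
that $h\ge g+\eps$ everywhere and $h(s)=\frac{q+1}2$ for large $s$.
Since $f-h\to2\eps$, we also have
\begin{equation}\label{fh}
 \bigl(f(s)-h(s)\bigr)s^{2q}\ge\eps s^{2q}-C\qquad\hbox{for all }s\ge0.
\end{equation}

To remove the first term in \eqref{fluxX} we add the Rellich field
$$
 Y:=h(v)\bigl(|\nabla v|^2e_1-2v_{x_1}\nabla v\bigr),
$$
which satisfies
$$
 \dv Y=-v_{x_1}\bigl(2h(v)\Delta v+h'(v)|\nabla v|^2\bigr),\qquad
 Y\cdot\nu=h(v)\bigl(v^{2q}-|\nabla'v|^2\bigr).
$$
Since $h'$ has compact support,
$|h'(v)||\nabla v|^2\le Cw^{-(q+1)/2}|\nabla v|^2\le CA$. Therefore
$|Y|+|\dv Y|\le C|\nabla v|(A+|\Delta v|+|\nabla v|)$.
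Together with \eqref{intX} and $|\nabla\rho|\le2\rho$, this gives
\begin{equation}\label{inside}
\begin{aligned}
 \dv\bigl(\rho(X+Y)\bigr)
 &\ge\bigl(cA^2-CA|\nabla v|-C(\Delta v)^2-C|\nabla v|^2\bigr)\rho\\
 &\ge-C\bigl((\Delta v)^2+|\nabla v|^2\bigr)\rho\qquad\hbox{in }\R^n_+.
\end{aligned}
\end{equation}
On the boundary we use \eqref{fluxX}, \eqref{fh}, $h\ge g+\eps$ and
$|Z\cdot\nabla'\rho|\le v|\nabla'v|\rho$, and then Young's inequality
(recall that $2q>2$):
\begin{equation}\label{outside}
\begin{aligned}
 \rho(X+Y)\cdot\nu+\dv'(\rho Z)
 &\le\bigl(-\eps|\nabla'v|^2+v|\nabla'v|-\eps v^{2q}+C\bigr)\rho\\
 &\le\bigl(-\tfrac\eps2v^{2q}+C\bigr)\rho\qquad\hbox{on }\partial\R^n_+.
\end{aligned}
\end{equation}
By the divergence theorem, the left-hand sides of \eqref{inside} and
\eqref{outside} have the same integral. Comparing the right-hand sides we obtain
\eqref{keyineq}. This proves Lemma~\ref{key} and Theorem~\ref{thm1}.
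\qed

\begin{remark}\label{remp}
The field $X$ also yields the Liouville theorem of \cite{Q-DMJ} for
\eqref{model}. Let $(n-2)p<n+2$ and suppose that $u$ is a positive bounded
solution (the general case reduces to this one by \cite{PQS}).
Put $q:=(p+1)/2$, so that $1<q<q_S$. We use the notation of Step~3 with
$v=u(\cdot,t)$ and $\kappa=(q+1)/2$, and set
$$
 \tilde X:=X-\frac\kappa q\,w^q\nabla v,\qquad M:=D^2v-qP,\qquad
 F:=\Delta v+w^p.
$$
Identity \eqref{divX} and $\dv(w^q\nabla v)=w^q(\Delta v+qb)$ give
$$
 w^{q-1}\dv\tilde X=|M|^2-\frac{q-1}{2q}(\tr M)^2
   -\frac\kappa q\,F\,(\Delta v+qb).
$$
Since $\frac{q-1}{2q}<\frac1n$, the first two terms on the right add up to at
least $c|M|^2$. From $\tr M=F-w^p-qb$ we get $a+b+w^p\le C(|M|+|F|)$.
Hence $\tilde A:=w^{(1-q)/2}(a+b+w^p)$ satisfies
$$
 \dv\tilde X\ge c\tilde A^2-Cw^{1-q}F^2,\qquad
 |\tilde X|\le C\tilde A|\nabla v|,\qquad \tilde A^2\ge w^{p+q},
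$$
while $|F|\le|u_t|+pw^{p-1}$ by \eqref{model}.
Integrate over $\R^n\times\R$ with the weight
$\varphi:=\exp(-\sqrt{1+|x|^2})/\cosh t$, and test \eqref{model} with $u\varphi$
and $u_t\varphi$ as in Step~1. We obtain
$$
 \int w^{p+q}\varphi\le CE+C\int w^{p+q-2}\varphi,\qquad
 E:=\int\bigl(u_t^2+|\nabla u|^2\bigr)\varphi\le C\int w^{p+1}\varphi.
$$
As $q>1$, Young's inequality implies $E\le C$. Equation \eqref{model} is
invariant under the rescaling in Step~2, because $2/(p-1)=1/(q-1)$.
So \eqref{decay} holds with full balls, and $u$ is a positive constant, which
is impossible.
\end{remark}

\end{document}
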